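\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\T{{\mathcal T}}
\def\W{{\mathcal W}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}

\title{Quasi-homomorphisms on mapping class groups and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bestvina and Fujiwara found unbounded quasi-homomorphisms on mapping class
groups which are bounded on all subgroups that descend down a covering map.
We extend this to branched coverings, apart from one explicit family of covers
of the pillowcase, and we prove that this exception cannot be removed. The
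reason is a bounded generation theorem: every pure mapping class of an
orientable surface of complexity at least two is a product of boundedly many
pseudo-Anosov maps lifted from the pillowcase, each with quadratic stretch
factor. Thus a homogeneous quasi-homomorphism is determined by its
restrictions to the affine groups of square-tiled surfaces.
\end{abstract}

\section{Introduction}

A function $h$ from a group $G$ to $\R$ is a {\it quasi-homomorphism} if its
{\it defect}
$$\Delta(h)=\sup_{g_1,g_2\in G}|h(g_1g_2)-h(g_1)-h(g_2)|$$
is finite. Quasi-homomorphisms modulo bounded functions form a vector space
$QH(G)$. Each class has a unique {\it homogeneous} representative
$g\mapsto\lim h(g^n)/n$. It is constant on conjugacy classes, and it vanishes
on a subgroup exactly when $h$ is bounded there. An unbounded
quasi-homomorphism that is bounded on a subset shows that this subset does not
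boundedly generate $G$.

Throughout, $S=\bar S\setminus\Pi$ is a closed connected surface, possibly
non-orientable, with a finite set of punctures removed. We assume that
$\chi(S)<0$ and that $S$ admits a pseudo-Anosov map. By $MCG(S)$ we mean the
group of all homeomorphisms of $S$ up to isotopy. The classes that descend down
a given nontrivial covering $S\to S'$ form a {\it D-subgroup}. Building on
\cite{bf}, Bestvina and Fujiwara proved the following.

\begin{thm}[\cite{bf2}]\label{old}
Given finitely many cyclic subgroups of $MCG(S)$, the classes that are bounded
on each of them, on each curve stabilizer and on each D-subgroup form an
infinite-dimensional subspace of $QH(MCG(S))$.
\end{thm}

Ma and Wang \cite{mw} proved the analogous statement for the handlebody group.
Huangfu and Wan \cite{hw} treated finite collections of Morse subgroups of
infinite index in groups acting properly with a contracting element. These
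results concern finitely many conjugacy classes of subgroups, and the
quasi-homomorphisms count copies of a path that the subgroups do not follow.

In this paper we consider branched coverings. Let $p:\bar S\to\bar S'$ be a
branched covering of degree at least 2, with set of ramification points
$\Ram(p)\subset\bar S$. We call $p$ {\it admissible} if $\Pi\cup\Ram(p)$ is the
full preimage of a set $\Pi'$, and we put $S'=\bar S'\setminus\Pi'$. This is
the familiar condition under which $p$ induces an isometric embedding of
Teichm\"uller spaces (see \cite{bs}). Some condition is needed, since every
orientation preserving mapping class of a closed orientable surface descends
down a simple 3-fold branched cover of the sphere \cite{hilden}. The group
$$D(p)=\{f:(\bar S,\Pi)\to(\bar S,\Pi)\mid pf=f'p
\mbox{ for a homeomorphism }f'\}/\mbox{isotopy}$$
is a {\it branched D-subgroup}. Every D-subgroup is one, and has infinite index
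by Theorem \ref{old}.

The degree of $p$ is now unbounded. We say that an admissible $p$ is a
{\it pillowcase cover} if $S'$ is the sphere with four punctures. In that case
$D(p)$ consists of affine maps of a square-tiled surface. A pillowcase cover is
{\it principal} if it is unramified at the punctures and all local degrees are
at most 3. A pseudo-Anosov map is {\it principal} if its foliations have one
prong at each puncture and three prongs at each other singularity.

\begin{thm}\label{new}
Fix cyclic subgroups $C_1,\dots,C_r\subset MCG(S)$ and an integer $d$. The
classes of the quasi-homomorphisms $h$ with the following properties form an
infinite-dimensional subspace of $QH(MCG(S))$:
\begin{enumerate}[(1)]
\item $h$ is bounded on $C_1,\dots,C_r$;
\item $h$ is bounded on each curve stabilizer;
\item $h$ is bounded on each branched D-subgroup $D(p)$ of infinite index for
which $p$ is not a principal pillowcase cover of degree $>d$;
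\item if $S$ admits a principal pseudo-Anosov map, then $h$ is bounded on the
set of all mapping classes that are not principal pseudo-Anosov.
\end{enumerate}
Moreover, if $f$ is pseudo-Anosov, then some such $h$ is unbounded on
$\langle f\rangle$ if and only if no nontrivial power of $f$ is conjugate to
its own inverse or to an element of one of the sets in (1)--(4).
\end{thm}

One would like to drop the exception in (3). The counting method cannot do
this, because square-tiled surfaces are dense in the space of quadratic
differentials. Our second theorem shows that no method can. When $S$ is
orientable, its {\it complexity} is $3\,\mbox{genus}(S)-3+|\Pi|$, and $PMCG(S)$
is the finite index subgroup that preserves the orientation and each puncture.

\begin{thm}\label{pillow}
Let $S$ be orientable of complexity at least 2. There is a number
$\kappa=\kappa(S)$ such that every element of $PMCG(S)$ is a product of at most
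$\kappa$ pseudo-Anosov maps, each of which lies in $D(p)$ for some principal
pillowcase cover $p$. The stretch factor $\lambda$ of each of these maps
satisfies $\lambda+\lambda^{-1}\in\Z$.
\end{thm}

\begin{cor}\label{dichotomy}
If $S$ is orientable of complexity at least 2, then the restriction map
$$QH(MCG(S))\to\prod_p QH(D(p))$$
is injective, where $p$ runs over the principal pillowcase covers. If $S$ is
not a four times punctured sphere or a once punctured torus, then an unbounded
quasi-homomorphism that is bounded on every branched D-subgroup of infinite
index exists if and only if $S$ is non-orientable.
\end{cor}

So any finite number of principal pillowcase covers can be accommodated, but
not all of them. We do not decide which infinite subfamilies can be
accommodated, and we do not estimate $\kappa$.

Theorem \ref{new} uses the counting quasi-homomorphisms of \cite{koji,bf},
combined with compactness arguments in Teichm\"uller space. Theorem
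\ref{pillow} is the main point of the paper, and its proof is arithmetic. We
multiply a given mapping class by boundedly many powers of Dehn twists, so that
the product $f$ acts linearly on a cone of train track weights and satisfies
$fA+f^{-1}A\in\Z A$ for a fixed pants decomposition $A$. Then $f$ preserves a
rational plane, which forces it to descend to the pillowcase. The exponents of
the twists are found in the Appendix by a sieve.

\section{Branched D-subgroups of mapping class groups}

Write $G=MCG(S)$. Let $\T$, $ML$, $PML$ and $X$ be the Teichm\"uller space, the
spaces of measured and projective measured laminations, and the curve graph of
$S$. In complexity 1 we take $X$ to be the Farey graph. If $S$ is
non-orientable we use the spaces of the orientation double cover, on which $G$
acts by orientation preserving lifts. The Teichm\"uller space of $S$ is then
the fixed set in $\T$ of the deck involution. In all cases $G$ acts properly
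discontinuously on $\T$.

A pseudo-Anosov map $f$ has an axis $\Ax(f)\subset\T$ and a {\it fixed pair}
$(f^-,f^+)\in PML^2$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item The map $f$ acts on $PML$ with north-south dynamics, and $i(\xi,f^\pm)=0$
only if $\xi=f^\pm$. The group $G$ contains pseudo-Anosov maps with disjoint
fixed pairs. See \cite{thurston,mp}.
\item If the fixed pairs of pseudo-Anosov maps $g_n$ converge to that of $f$,
then the oriented axes $\Ax(g_n)$ converge to $\Ax(f)$, together with their
unit quadratic differentials. Indeed, a quadratic differential is determined
by, and depends continuously on, its two foliations \cite{gm}.
\item The graph $X$ is hyperbolic. Pseudo-Anosov maps act on it as hyperbolic
isometries, and all other elements have bounded orbits \cite{MM}. If the
attracting points in $\partial X$ of pseudo-Anosov maps $g_n$ converge to that
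of $f$, then $g_n^+\to f^+$ in $PML$ \cite{kl}.
\end{enumerate}

Let $p$ be admissible. For a compact subsurface $D\subset\bar S$ whose boundary
misses the punctures, put $\epsilon(D)=|D\cap\Pi|-2\chi(D)$, and do the same in
$\bar S'$. Suppose that $D$ is a component of $p^{-1}(D')$ and covers $D'$ with
degree $d$. Every point over $\Pi'$ is a puncture or is ramified, so $D$
contains at most $\frac12(d|D'\cap\Pi'|+|D\cap\Pi|)$ such points. The
Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\epsilon(D)\ge d\,\epsilon(D').
\end{equation}

\begin{lemma}\label{finite}
Admissible coverings of bounded degree give finitely many conjugacy classes of
subgroups $D(p)$. If $D(p)$ is infinite and $p$ is not a pillowcase cover, then
$\deg p\le\epsilon(\bar S)$.
\end{lemma}

\begin{proof}
By (\ref{RH}) there are finitely many topological types of $S'$. Each has
finitely many covers of a given degree, and there are finitely many choices of
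$\Pi\subset p^{-1}(\Pi')$. This proves the first claim.

The second follows from (\ref{RH}) if $\epsilon(\bar S')>0$. Otherwise $S'$ is
a sphere with at most 4 punctures, a projective plane with at most 2, or a
closed torus or Klein bottle. The last two cases would give $\chi(S)=0$. In the
remaining cases other than the pillowcase, $MCG(S')$ is finite. Since isotopies
lift, $D(p)$ is then finite.
\end{proof}

A {\it core} for a subgroup $H<G$ is a closed $H$-invariant set $Y\subset\T$
such that
\begin{itemize}
\item $Y$ contains the axis of every pseudo-Anosov element of $H$, and
\item for every compact $K\subset\T$ the set
$\{g\in G\mid gK\cap Y\ne\emptyset\}$ is a finite union of cosets $Hg$.
\end{itemize}
Only finitely many translates of a core meet a given compact set. A cyclic
subgroup has a core, namely an axis or the empty set.

\begin{lemma}\label{core}
The set $Y$ of conformal structures pulled back from $S'$ is a core for $D(p)$.
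The flat structure of any pseudo-Anosov element of $D(p)$ is pulled back from
$S'$.
\end{lemma}

\begin{proof}
By admissibility, a flat structure with cone angle $\pi$ only at punctures
pulls back to a flat structure with the same property. Thus Teichm\"uller maps
lift to Teichm\"uller maps, the pullback is an isometric embedding, and $Y$ is
closed. It is clearly $D(p)$-invariant.

Let $c'\subset S'$ be a 2-sided essential curve, i.e.\ one that does not bound
a disk with at most one puncture. Then all components of $p^{-1}(c')$ are
essential. For otherwise an innermost one bounds a disk $D$ with
$\epsilon(D)<0$ that covers a complementary component $D'$ of $c'$, and by
(\ref{RH}) $D'$ is a disk with at most one puncture.

It follows that if $f\in D(p)$ is pseudo-Anosov, then $f'$ is not reducible. It
is not periodic either, so it is pseudo-Anosov. Its flat structure pulls back
to that of $f$, and $\Ax(f)\subset Y$.

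Finally, an essential annulus of modulus $m$ in $S'$ lifts to essential annuli
of modulus at least $m/\deg p$. So $Y\cap GK$ lies in the image of a thick part
of the Teichm\"uller space of $S'$. The classes that lift to elements of $D(p)$
have finite index in $MCG(S')$, so they act cocompactly on this thick part by
Mumford's theorem. Hence $Y\cap GK\subset D(p)K'$ with $K'$ compact, and proper
discontinuity finishes the proof.
\end{proof}

\section{Counting quasi-homomorphisms}

For $E\subset G$ let $Z(E)\subset PML^2$ be the closure of the set of fixed
pairs of those pseudo-Anosov maps that are conjugate into $E\cup E^{-1}$. A
pseudo-Anosov map {\it avoids} $E$ if its fixed pair is not in $Z(E)$, and $E$
is {\it avoidable} if there is such a map. We call $f$ {\it chiral} if no
nontrivial power of $f$ is conjugate to its own inverse. The next proposition
is the construction of \cite{bf,bf2} in the form that we need.

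\begin{prop}\label{count}
If $f$ is chiral and avoids $E$, then there is a homogeneous quasi-homomorphism
$h$ with $h(f)>0$ that vanishes on $E$ and on all elements that are not
pseudo-Anosov.
\end{prop}

\begin{proof}
Let $w$ be an oriented path in $X$ and $W$ an integer with $0<2W\le|w|$. Put
$$c(x,y)=d(x,y)-\min_\alpha\,(|\alpha|-W|\alpha|_w),$$
where $\alpha$ runs over the paths from $x$ to $y$ and $|\alpha|_w$ is the
largest number of non-overlapping translates of $w$ in $\alpha$. By
\cite[Lemma 3.3, Proposition 3.10]{koji}, minimizing paths are
$(2,4W)$-quasi-geodesics, and for any vertex $x$ the function
$$h_w(g)=c(x,gx)-c(x,g^{-1}x)$$
is a quasi-homomorphism. We have $0\le c(x,y)\le d(x,y)$, and
$c(x,y)\le W|\alpha|_w$ for a minimizing path $\alpha$. Let $h$ be the
homogenization of $h_w$. It vanishes on all elements with bounded orbits.

The translates of $\Ax(f)$ form a locally finite family, and since $f$ is
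chiral no element reverses $\Ax(f)$. By (F2), $(f^-,f^+)$ therefore has a
neighborhood $O$ that misses both $Z(E)$ and the orbit of $(f^+,f^-)$.

Fix a vertex $o$. There are $t>0$ and $C\ge0$ with $nt\le d(o,f^no)\le nt+C$
for all $n\ge0$. Fix $W>C$. For large $N$ let $w$ be a geodesic from
$x=f^{-N}o$ to $f^No$. Concatenating $m$ translates of $w$ shows that
\begin{equation}\label{grow}
c(x,f^{2Nm}x)\ge m(W-C).
\end{equation}

Let $g$ be pseudo-Anosov, and suppose that $c(x,g^mx)$ is unbounded for $m>0$.
Join the fixed points of $g$ in $\partial X$ by a quasi-geodesic line with
constants depending only on $X$. Apart from two end segments whose length is
bounded independently of $m$, a minimizing path from $x$ to $g^mx$ follows this
line in the positive direction within a distance $B=B(X,W)$. For some $m$ this
middle part contains a translate $\gamma w$. The line for $\gamma^{-1}g\gamma$
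then passes within $B$ of $f^{-N}o$ and later of $f^No$. By (F3), the fixed
pair of $\gamma^{-1}g\gamma$ is in $O$, provided that $N$ exceeds a bound that
does not depend on $g$.

For such $N$, the sequence $c(x,g^mx)$, $m>0$, is thus bounded when
$g\in E\cup E^{-1}$ and when $g=f^{-1}$. So $h$ vanishes on $E$, and $h(f)>0$
by (\ref{grow}).
\end{proof}

\begin{prop}\label{avoid}
A finite union of avoidable sets is avoidable. If $E$ is avoidable, then the
homogeneous quasi-homomorphisms that vanish on $E$ and on all elements that are
not pseudo-Anosov form an infinite-dimensional space.
\end{prop}

\begin{proof}
Let $\phi_i$ avoid $E_i$, $i=1,2$. After a conjugation their fixed pairs are
disjoint. By ping-pong, $\phi_1^n\phi_2^{2n}\phi_1^n$ and
$\phi_2^n\phi_1^{2n}\phi_2^n$ are pseudo-Anosov for large $n$, and their fixed
pairs converge to those of $\phi_1$ and $\phi_2$ respectively. These two maps
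are conjugate, so for large $n$ they avoid $E_1\cup E_2$.

Now let $\phi$ avoid $E$. By Theorem \ref{old} there is a homogeneous
$h_0\ne0$ with $h_0(\phi)=0$. Since $h_0$ is unbounded and $G$ does not fix
$\phi^-$, there is $g$ with $h_0(g)>2\Delta(h_0)$ and $g\phi^+\ne\phi^-$. For
large $n$ the map $f_1=\phi^ng\phi^n$ is pseudo-Anosov, and its fixed pair is
close to that of $\phi$. So it avoids $E$. It is chiral because $h_0(f_1)>0$.

Every cyclic subgroup is avoidable; this is a case of Lemma \ref{index} below,
whose proof does not use this section's propositions. So we can continue and
find chiral maps $f_i$ that avoid
$E\cup\langle f_1\rangle\cup\dots\cup\langle f_{i-1}\rangle$. Proposition
\ref{count} gives quasi-homomorphisms $h_i$ in our space with $h_i(f_i)>0$ and
$h_i(f_j)=0$ for $j<i$. They are linearly independent.
\end{proof}

\section{Extension of Theorem \ref{old}}

The following closing lemma will be used in the proofs of both theorems. It is
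a variant of Yang's extension lemma \cite{yang}.

\begin{lemma}\label{closing}
Let $G_0<G$ have finite index, let $\phi\in G_0$ be pseudo-Anosov, and let
$U^\pm\subset PML$ be open neighborhoods of $\phi^\pm$. There is a finite set
$\mathcal F\subset G_0$ such that for every $g\in G_0$ some $f=w_1gw_2$ with
$w_1,w_2\in\mathcal F$ satisfies
$$f(PML\setminus U^-)\subset U^+,\quad\mbox{and hence}\quad
f^{-1}(PML\setminus U^+)\subset U^-.$$
\end{lemma}

\begin{proof}
Since $G_0$ is countable, it suffices to show that for each sequence of
distinct elements $g_n$ some pair $w_1,w_2$ works for infinitely many $n$. Fix
two curves $s_1,s_2$ that fill, and put $\|\xi\|=i(\xi,s_1)+i(\xi,s_2)$. Then
$$r_n=\|g_ns_1\|+\|g_ns_2\|=\|g_n^{-1}s_1\|+\|g_n^{-1}s_2\|\to\infty.$$
After passing to a subsequence there are $s,s'\in\{s_1,s_2\}$ such that
$g_ns/r_n\to\mu^+\ne0$ and $g_n^{-1}s'/r_n\to\mu^-\ne0$ in $ML$.

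Suppose that $\xi_n\to\xi$ and $i(\xi,\mu^-)>0$. Then
$\|g_n\xi_n\|\ge i(\xi_n,g_n^{-1}s')\to\infty$. Any accumulation point $\eta$
of $g_n\xi_n/\|g_n\xi_n\|$ therefore satisfies
$$i(\eta,\mu^+)=\lim\frac{i(\xi_n,s)}{r_n\|g_n\xi_n\|}=0.$$

By (F1) there are $v_1,v_2\in G_0$ with $i(v_1\mu^+,\phi^-)>0$ and
$i(v_2\phi^+,\mu^-)>0$. Let $K\subset PML$ be a compact neighborhood of
$v_2\phi^+$ on which $i(\cdot,\mu^-)>0$. By the previous paragraph, the sets
$v_1g_nK$ eventually miss a fixed neighborhood of $\phi^-$. Take
$w_1=\phi^Nv_1$ and $w_2=v_2\phi^N$ with $N$ large.
\end{proof}

\begin{lemma}\label{index}
Suppose that $H$ has a core $Y$. If a pseudo-Anosov map does not avoid $H$,
then its axis lies in a translate of $Y$, and it has a nontrivial power
conjugate into $H$. If $H$ has infinite index, then it is avoidable.
\end{lemma}

\begin{proof}
Suppose that $f$ does not avoid $H$. By (F2), $\Ax(f)$ is a limit of axes
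contained in translates of $Y$. These translates are closed and form a locally
finite family, so $\gamma\Ax(f)\subset Y$ for some $\gamma$. The elements
$\gamma f^n$ then lie in finitely many cosets $Hg$, and so
$\gamma f^n\gamma^{-1}\in H$ for some $n>0$.

Now suppose that no pseudo-Anosov map avoids $H$. Fix a pseudo-Anosov map
$\phi$. By (F2) there are disjoint open neighborhoods $U^\pm$ of $\phi^\pm$ and
a compact set $K\subset\T$ that meets every axis with fixed pair in
$U^-\times U^+$. Write
$\{g\mid gK\cap Y\ne\emptyset\}=Hg_1\cup\dots\cup Hg_m$.

Given $g\in G$, take $f=w_1gw_2$ from Lemma \ref{closing}. For large $n$ the
maps $f\phi^n$ and $\phi^nf$ are pseudo-Anosov, with fixed pairs close to
$(\phi^-,f\phi^+)$ and $(f^{-1}\phi^-,\phi^+)$. Both pairs lie in
$U^-\times U^+$. Hence $\Ax(f\phi^n)=f\Ax(\phi^nf)$ meets both $K$ and $fK$. It
lies in some $\gamma^{-1}Y$, so $\gamma\in Hg_i$ and $\gamma f\in Hg_j$ for
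some $i,j$. Thus $g\in w_1^{-1}g_i^{-1}Hg_jw_2^{-1}$.

We have covered $G$ by finitely many cosets of conjugates of $H$. By
B.~H.~Neumann's lemma \cite{neumann}, $H$ has finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
If $S$ admits a principal pseudo-Anosov map, let $E_0$ be the set in (4).
Otherwise let $E_0=\emptyset$. The quadratic differentials with simple zeros
and a pole at each puncture form an open set. So by (F2) every principal
pseudo-Anosov map avoids $E_0$.

Let $p$ be a pillowcase cover that is not principal, and suppose that $D(p)$
has infinite index. Then $S$ is orientable. Its complexity is at least 2, for
otherwise the core in Lemma \ref{core} is all of $\T$ and the index is finite.
So $S$ admits a principal pseudo-Anosov map (see Lemma \ref{monoid} below).
Every flat structure on the pillowcase has four cone points of angle $\pi$. By
Lemma \ref{core}, no pseudo-Anosov element of $D(p)$ is principal, and
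$D(p)\subset E_0$.

By Lemma \ref{finite}, the remaining infinite subgroups in (1) and (3) fall
into finitely many conjugacy classes. Let $H_1,\dots,H_m$ be representatives.
By Lemmas \ref{core} and \ref{index} and Proposition \ref{avoid}, the set
$E=E_0\cup H_1\cup\dots\cup H_m$ is avoidable. Curve stabilizers contain no
pseudo-Anosov maps. So Proposition \ref{avoid} gives an infinite-dimensional
space of homogeneous quasi-homomorphisms that vanish on all the sets in
(1)--(4).

The condition on $f$ in the last statement is clearly necessary. If it holds,
then $f$ is chiral, and it avoids $E$ by Lemma \ref{index}. So Proposition
\ref{count} applies.
\end{proof}

\begin{cor}
For every $m$, some element of $MCG(S)$ is not a product of at most $m$
conjugates of elements of the sets in (1)--(4).
\end{cor}

\section{Covers of the pillowcase}

From now on $S$ is oriented and has complexity $k\ge2$. Fix a pants
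decomposition $a_1,\dots,a_k$. We first set up a version of the Dehn--Thurston
coordinates; compare the standard train tracks of \cite{PH}.

In each pair of pants, with its punctures filled in, choose a spine. If there
is no puncture take a theta graph. If there is one, take a loop with a tail
that ends at the puncture. If there are two, take an arc joining them. Let
$\Gamma$ be the union of the spines. Its univalent vertices are the punctures
and its other vertices are trivalent. Its complement consists of $k$ annuli
with core curves $a_i$.

In each pair of pants, the linear map from edge lengths to boundary lengths is
an isomorphism. We choose the spines so that some positive edge lengths give
the two sides of each annulus equal lengths. To do this, assign distinct
lengths close to 1 to the $a_i$, and put each tail on the side of the longer
curve.

Triangulate each annulus by {\it crossing edges}, which join vertices on its
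two sides. Each triangle has a base $e_0\subset\Gamma$ and two crossing edges
$e_1,e_2$, listed counterclockwise at the vertex opposite to the base. Let $\W$
be the space of real functions $w$ on the set of edges such that
$$w(e_2)=w(e_1)+w(e_0)$$
in each triangle, and let $\W_\Z$ be its integer lattice. Put
$$\omega(v,w)=\frac12\sum_{\rm triangles}\big(v(e_1)w(e_0)-v(e_0)w(e_1)\big).$$
We also write $a_i\in\W_\Z$ for the function that is 1 on the crossing edges of
the $i$-th annulus and 0 elsewhere. Set
$$A=a_1+\dots+a_k,\qquad c_i(w)=\omega(a_i,w),\qquad c=(c_1,\dots,c_k).$$
Then $c_i(w)$ is the total weight along either side of the $i$-th annulus, so
it is an integer on $\W_\Z$. The map $c:\W\to\R^k$ is onto. Its kernel is
spanned by the $a_i$, and meets $\W_\Z$ in $\bigoplus\Z a_i$. It follows that
$\dim\W=2k$ and that $\omega$ is nondegenerate.

Let $V^+\subset\W$ be the cone of nonnegative functions. Let $V^-$ be the cone
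of functions that are nonnegative on $\Gamma$ and nonpositive on the crossing
edges. Strict inequalities define their interiors $U^\pm$, which are nonempty
by our choice of spines.

For $w\in V^\pm$, the function $|w|$ is a weight system on a train track
$\tau^\pm$ dual to the triangulation. In each triangle the large branch of
$\tau^+$ crosses $e_2$, and that of $\tau^-$ crosses $e_1$. Each corner of
$\Gamma$ accounts for one cusp, so the complementary regions are trigons and
punctured monogons. We regard $V^\pm$ as subsets of $ML$. The sets $U^\pm$ are
then open, and the integer points of $V^\pm$ are the integral multicurves in
$V^\pm$. The curve $a_i$ is represented by $a_i\in V^+$ and by $-a_i\in V^-$.
Up to sign, $\omega$ is the Thurston symplectic form in the chart $\tau^+$, and
that form is invariant under orientation preserving mapping classes
\cite[\S3.2]{PH}.

\begin{lemma}\label{flat}
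Any $v\in U^+$ and $\xi\in U^-$ are the vertical and horizontal foliations of a
flat structure $q(v,\xi)$ in which each edge $e$ is a saddle connection with
holonomy $\pm(v(e),\xi(e))$. The cone angle is $\pi$ at the punctures and
$3\pi$ at the other vertices. For $v\in V^+$ and $\xi\in V^-$ we have
$i(v,\xi)=\omega(v,\xi)$.
\end{lemma}

\begin{proof}
In each triangle $v(e_1)\xi(e_0)-v(e_0)\xi(e_1)>0$. So the three vectors form a
positively oriented Euclidean triangle. Glue these triangles by maps
$z\mapsto\pm z+\mbox{const}$. The foliations $|dx|$ and $|dy|$ give the edges
the measures $v$ and $|\xi|$. The vertical prongs at a vertex correspond to the
cusps of $\tau^+$ around it, and this gives the cone angles. The area equals
both $i(v,\xi)$ and $\omega(v,\xi)$. The formula extends to the closed cones by
continuity.
\end{proof}

In particular, $i(v,\xi)>0$ if one of $v,\xi$ is an interior point and the
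other is nonzero. So $U^+\cap V^-=U^-\cap V^+=\emptyset$ in $ML$. Define a
monoid
$$\Sigma=\{f\in PMCG(S)\mid f(V^+)\subset V^+,\ f^{-1}(V^-)\subset V^-\}.$$
Let $\Sigma^\circ$ consist of those $f\in\Sigma$ for which
$f(V^+\setminus0)\subset U^+$ and $f^{-1}(V^-\setminus0)\subset U^-$. The fixed
pairs of pseudo-Anosov elements of $PMCG(S)$ are dense in $PML^2$ \cite{mp}. If
the fixed pair lies in $U^-\times U^+$, then all high powers of the map are in
$\Sigma^\circ$. In particular $\Sigma^\circ\ne\emptyset$.

\begin{lemma}\label{monoid}
\begin{enumerate}[(a)]
\item Each $f\in\Sigma$ acts on $V^+$ by an automorphism $M_f$ of
$(\W_\Z,\omega)$, and $f^{-1}$ acts on $V^-$ by $M_f^{-1}$. Moreover
$\Sigma\Sigma^\circ\Sigma\subset\Sigma^\circ$.
\item The Dehn twist $T_i$ in $a_i$, taken in the appropriate direction,
belongs to $\Sigma$ and acts by $w\mapsto w+c_i(w)a_i$.
\item Each $f\in\Sigma^\circ$ is a principal pseudo-Anosov map. If $\lambda$ is
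its stretch factor, then $\lambda^{\pm1}$ are simple eigenvalues of $M_f$, with
eigenvectors $v\in U^+$ and $\xi\in U^-$. The map $f$ is affine on $q(v,\xi)$,
and $\lambda^{-n}M_f^nA$ converges to a positive multiple of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{flat}, $\omega(fv,\xi)=\omega(v,f^{-1}\xi)$ for $v\in V^+$
and $\xi\in V^-$. Since $V^-$ spans $\W$, the map $f|V^+$ is the restriction of
a linear map $M_f$. This map is injective, so it takes $U^+$ into $U^+$. It
preserves $\omega$ and takes integer points to integer points, so it is an
automorphism of $\W_\Z$. The same identity now shows that $f^{-1}=M_f^{-1}$ on
$V^-$. The last claim follows.

(b) The branches of $\tau^+$ dual to the crossing edges of the $i$-th annulus
form a smooth circle isotopic to $a_i$. All other branches that meet this
circle turn onto it with the same handedness, and those on one side have total
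weight $c_i(w)$. So the twist with this handedness carries $\tau^+$ into itself
and adds $c_i(w)$ to the weights on the circle. In $\tau^-$ the handedness is
the opposite one.

(c) Apply the Perron--Frobenius theorem for cones to $M_f$ on $V^+$ and to
$M_f^{-1}$ on $V^-$. We get simple, strictly dominant eigenvalues
$\lambda,\lambda'$, whose eigenvectors $v\in U^+$ and $\xi\in U^-$ attract the
two cones projectively. We have $\lambda>1$ because $\det M_f=1$, and
$\lambda'=\lambda$ because $\omega(v,\xi)>0$. Thus $fv=\lambda v$ and
$f\xi=\lambda^{-1}\xi$. A flat structure is determined by its two foliations,
so $f$ is represented by a hyperbolic affine map of $q(v,\xi)$. It is principal
by Lemma \ref{flat}.
\end{proof}

The next lemma is the standard way to recognize a square-tiled surface; compare
\cite{FR,GJ}.

\begin{lemma}\label{rational}
Suppose that $v\in U^+$ and $\xi\in U^-$ span a rational plane in $\W$. Then
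there is a principal pillowcase cover $p$ such that $D(p)$ contains every
affine automorphism of $q(v,\xi)$. The derivatives of these automorphisms
preserve a lattice.
\end{lemma}

\begin{proof}
By assumption, the vectors $(v(e),\xi(e))$ generate a lattice
$\Lambda\subset\R^2$. Develop the triangles so that their vertices lie in
$\Lambda$. The gluing maps are then in $\Lambda\rtimes\{\pm1\}$, and we get a
branched covering
$$p:\bar S\to\R^2/(\Lambda\rtimes\{\pm1\}).$$
The target is a sphere with four cone points of angle $\pi$, and $p$ is a local
isometry away from their preimage. A point of this preimage has local degree 1
if it is a puncture, 2 if it is a regular point, and 3 otherwise. The last case
occurs because $k\ge2$. So $p$ is a principal pillowcase cover.

The lattice $\Lambda$ is also generated by the holonomies of all saddle
connections. Hence the derivative $\pm D$ of an affine automorphism preserves
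it. The automorphism permutes the vertices, so in our charts it has the form
$z\mapsto\pm Dz+b$ with $b\in\Lambda$. Therefore it descends.
\end{proof}

Call a pseudo-Anosov map {\it good} if it lies in $D(p)$ for a principal
pillowcase cover $p$ and its stretch factor satisfies
$\lambda+\lambda^{-1}\in\Z$. Conjugates and inverses of good maps are good.

\begin{cor}\label{criterion}
If $f\in\Sigma^\circ$ and $M_fA+M_f^{-1}A\in\Z A$, then $f$ is good.
\end{cor}

\begin{proof}
The vectors $A$ and $M_fA\in U^+$ span a rational plane. This plane is
invariant under $M_f$, which has determinant 1 on it. By Lemma \ref{monoid}(c)
the plane contains $v$. The other eigenvalue on it is then $\lambda^{-1}$, so
it contains $\xi$ as well. Now apply Lemma \ref{rational}.
\end{proof}

\begin{cor}\label{twists}
Every power of a Dehn twist is a product of two good maps.
\end{cor}

\begin{proof}
Apply a large positive and a large negative power of an element of
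$\Sigma^\circ$ to the twisting curve. This gives curves $a\in U^+$ and
$b\in U^-$, and it suffices to treat the twist $T_a$. The surface $q(a,b)$ is a
single cylinder in each of the two coordinate directions. As in Thurston's
construction \cite{thurston}, $T_a$ and $T_b$ are affine, and the derivative of
$T_a^jT_b^{-1}$ has trace $\pm(2+j\,i(a,b)^2)$. By Lemma \ref{rational} this
map is good for $j>0$. For $j>|n|$ write
$T_a^n=(T_a^{n+j}T_b^{-1})(T_a^jT_b^{-1})^{-1}$.
\end{proof}

The following is the key step. It is proved in the Appendix.

\begin{prop}\label{key}
There are a finite set $\mathcal E\subset\Sigma$ and a number $r$ with the
following property. For every $x\in\Sigma$ there are $x_1$ and $x_2$, each a
product of at most $r$ factors that are elements of $\mathcal E$ or nonnegative
powers of the $T_i$, such that $f=x_1xx_2$ belongs to $\Sigma^\circ$ and
$$M_fA+M_f^{-1}A\in\Z A.$$
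\end{prop}

\begin{proof}[Proof of Theorem \ref{pillow}]
Apply Lemma \ref{closing} to $G_0=PMCG(S)$, a map $\phi\in\Sigma^\circ$ and our
sets $U^\pm$. For each $g\in PMCG(S)$ we get $x=w_1gw_2\in\Sigma$, with
$w_1,w_2$ in a fixed finite set $\mathcal F$. By Proposition \ref{key} and
Corollary \ref{criterion},
$$g=w_1^{-1}x_1^{-1}f\,x_2^{-1}w_2^{-1}$$
with $f$ good. Dehn twists generate $PMCG(S)$, and $\mathcal E\cup\mathcal F$
is finite. So the four factors other than $f$ are products of boundedly many
powers of Dehn twists. Corollary \ref{twists} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Let $h$ be homogeneous and vanish on $D(p)$ for all principal pillowcase covers
$p$. By Theorem \ref{pillow}, $|h|\le\kappa\Delta(h)$ on the finite index
subgroup $PMCG(S)$, so $h=0$. These groups $D(p)$ have infinite index, since
they are virtually free while $MCG(S)$ contains $\Z^2$. This settles the
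orientable case. A non-orientable surface is not a branched cover of the
sphere, so for such a surface there is no exception in Theorem \ref{new}(3).
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{key}. Let $\Sp$ be the complex symplectic group
of $(\W,\omega)$, written as a matrix group in a basis of $\W_\Z$. Let
$\Sp(\Z)$ be its group of integer points, and let $\N=\{0,1,2,\dots\}$. We
identify $T_i$ with its matrix. For $n\in\C^k$ put
$$T^n=T_1^{n_1}\cdots T_k^{n_k}:\ w\mapsto w+\sum_ln_lc_l(w)a_l.$$

We look for $f$ with $M_f=T^jM_uT^nM$, where $u$ is fixed. Modulo the span of
the $a_i$, the desired relation is a system of linear equations in $n$. What
remains is a system of congruences, which determines $j$. Both systems can be
solved if $M$ avoids a subvariety of codimension 2 modulo every large prime and
lies in a suitable congruence class at the small primes.

\subsection{A dominant family of words}

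\begin{lemma}\label{words}
There are $u_1,\dots,u_m\in\Sigma$ such that the polynomial map
$$\Psi:\C^m\to\Sp,\qquad \Psi(z)=M_{u_1}T_1^{z_1}\cdots M_{u_m}T_1^{z_m},$$
is dominant, and the preimage of every subvariety of codimension $\ge2$ has
codimension $\ge2$.
\end{lemma}

\begin{proof}
The Zariski closure of the image of any map of this form is irreducible. Choose
such a map $\Phi$ for which this closure $Z$ has maximal dimension. For
$u\in\Sigma$, the closure of $ZM_uT_1^{\C}$ contains $ZM_u$, so the two are
equal. Thus $Z$ is invariant under right multiplication by the transvections
$w\mapsto w+z\,\omega(b,w)b$ with $b=M_ua_1$. Taking for $u$ high powers of
pseudo-Anosov maps, we see that the rays through these vectors $b$ are dense in
$U^+$, and hence Zariski dense. So $Z$ is invariant under all transvections,
and $Z=\Sp$.

Now $\Phi$ is a submersion off a proper subvariety $C$. The map
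$\Psi(z,z')=\Phi(z)\Phi(z')$ is then a submersion off $C\times C$, which has
codimension $\ge2$. So $\Psi$ has both properties.
\end{proof}

In particular the matrices of $\Sigma$ are Zariski dense in $\Sp$, and so are
those of $\Sigma^\circ$. We fix $u\in\Sigma^\circ$ such that the $k\times k$
matrix
$$P_{il}=c_i(M_ua_l)$$
is invertible. Its entries are positive integers.

\subsection{A linear system}

For $M\in\Sp$ and $n\in\C^k$ put $R=M_uT^nM$ and
$$I_{ij}=c_i(Ra_j),\qquad Q_{il}=c_l(Ma_i),\qquad
\rho=P^\top\one,\qquad\sigma=Q^\top\one,$$
where $\one=(1,\dots,1)^\top$. Then $I=I^0+P\diag(n)Q^\top$, and $I^0$ and $Q$
depend only on $M$. We have $c(RA)=I\one$. Since $R$ preserves $\omega$, we
also have $c(R^{-1}A)=-I^\top\one$. Consider the system
\begin{equation}\label{E}
I\one=I^\top\one
\end{equation}
in the unknown $n$. For a solution we define $t_i$ and $\gamma_i$ by
\begin{equation}\label{t}
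RA+R^{-1}A=\sum_it_ia_i,\qquad\gamma_i=c_i(RA).
\end{equation}
The second formula defines an affine function $\gamma$ of $n\in\C^k$, with
linear part $P\diag(\sigma)$.

The $k$ equations in (\ref{E}) are affine in $n$ and add up to $0=0$, so the
last one is redundant. Their linear part is
$$L=P\diag(\sigma)-Q\diag(\rho).$$
Let $\nu$ be the vector of signed maximal minors of the first $k-1$ rows of
$L$, and put
$$F=P\diag(\sigma)\nu.$$
If $\nu\ne0$, then the solutions form a line with direction $\nu$, and
$\gamma_i$ has slope $F_i$ along it.

For $i\ne j$, consider the $k+1$ affine functions of $n$ given by the first
$k-1$ equations, $\gamma_i$ and $\gamma_j$. Let $D_{ij}$ be the determinant of
their coefficients, constant terms included. The $F_i$ and $D_{ij}$ are integer
polynomials in the entries of $M$. By Cramer's rule, if $M\in\Sp(\Z)$ and $n$
is an integer solution of (\ref{E}), then
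\begin{equation}\label{gcd}
\gcd(\gamma_i,\gamma_j)\mbox{ divides }D_{ij}.
\end{equation}

\begin{lemma}\label{positive}
There is $y\in\Sigma$ such that whenever $M=M_g$ with $g\in\Sigma y$, the
kernel of $L$ contains a vector with positive entries.
\end{lemma}

\begin{proof}
The set $O=\{\xi\in U^-\mid c(\xi)\in P\R_{>0}^k\}$ is open. It contains
$M_uA-sA$ for large $s$, since $c(M_uA-sA)=P\one$. Let $y\in\Sigma$ be a power
of a pseudo-Anosov map with fixed pair in $O\times U^+$, so high that
$y^{-1}(V^-\setminus0)\subset O$.

The $l$-th column of $Q$ is $c(M^{-1}(-a_l))$, and $M^{-1}(-a_l)\in O$ when
$g\in\Sigma y$. So $Q=PB$, where $B$ has positive entries, and
$\sigma=B^\top\rho$. Thus
$$L=P\diag(\sigma)(1-B'),\qquad B'=\diag(\sigma)^{-1}B\diag(\rho).$$
The positive matrix $B'$ has the positive left eigenvector
$(\rho_l\sigma_l)_l$ with eigenvalue 1. By Perron--Frobenius it has a positive
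right eigenvector with eigenvalue 1.
\end{proof}

\begin{lemma}\label{generic}
Let $i\ne j$. The set $\{F_i=F_j=0\}$ has codimension $\ge2$ in $\Sp$, and
$D_{ij}$ does not vanish identically on $\Sp$.
\end{lemma}

\begin{proof}
The vector $F$ depends only on $Q$, so we first work in the space of all
$k\times k$ matrices $Q$. The first $k-1$ rows of $L$, together with $\sigma$,
are linear coordinates on this space. Indeed $\one^\top L=0$ and
$Q=(P\diag(\sigma)-L)\diag(\rho)^{-1}$. In these coordinates $\nu$ depends only
on $L$, and $F_i=\sum_lP_{il}\nu_l\sigma_l$. There are three cases.
\begin{itemize}
\item No $\nu_l$ vanishes. Then $F_i$ and $F_j$ are independent linear forms in
$\sigma$, because $P$ is invertible.
\item Some but not all $\nu_l$ vanish. Then $L$ lies in a hypersurface, and
$F_i$ is a nonzero linear form in $\sigma$, because $P_{il}>0$.
\item $\nu=0$. This says that a $(k-1)\times k$ matrix does not have full rank,
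which is a condition of codimension 2.
\end{itemize}
So $\{F_i=F_j=0\}$ has codimension $\ge2$ in the space of matrices $Q$.

Now use the Bruhat decomposition of $\Sp$ with respect to the stabilizer of the
Lagrangian spanned by the $a_l$. The double cosets are the sets on which $Q$
has a given corank $s$, and they have codimension $s(s+1)/2$. The Levi factor
$GL_k$ acts on both sides, and the resulting action on the matrices of corank
$s$ is transitive. So each double coset maps onto this set of matrices with
isomorphic fibers. For $s=0,1$ the double coset and its image both have
codimension $s$, and the other double cosets have codimension at least 3. The
first claim follows.

For the second claim choose $M$ such that $F_i\ne0$, $Q$ is invertible, and
$\rho,\sigma$ are linearly independent. For any $\zeta\in\C^k$ we have
$\rho^\top P^{-1}\zeta=\one^\top\zeta=\sigma^\top Q^{-1}\zeta$. Hence there is
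a symmetric matrix $J$ with $PJ\sigma=QJ\rho=\zeta$. Multiply $M$ on the left
by the symplectic map
$$w\mapsto w+\sum_{l,l'}J_{ll'}c_{l'}(w)a_l.$$
This does not change $Q$, and it adds $PJQ^\top$ to $I$. So (\ref{E}) is
unchanged, while $\zeta$ is added to $\gamma$. On the line of solutions
$\gamma_i$ is not constant. For a suitable $\zeta$ the restrictions of
$\gamma_i$ and $\gamma_j$ to this line are therefore linearly independent, and
this means that $D_{ij}\ne0$.
\end{proof}

\subsection{The small primes}

Put $b_i=\prod_{j\ne i}F_j$. Over any field, all the $b_i$ vanish exactly when
two of the $F_j$ do.

Regard the $b_i(\Psi(z)M)$ as polynomials in $z$. Their coefficients are
integer polynomials in $M$. These have no common zero on $\Sp$, because $\Psi$
is dominant. By the Nullstellensatz there is an integer $N>0$ such that, for
every $M\in\Sp(\Z)$, the greatest common divisor of all the coefficients
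divides $N$. We enlarge $N$ so that it is divisible by every prime that is at
most $k$ or at most the degree in $z$ of one of these polynomials. A nonzero
polynomial of degree $<\ell$ over $\Z/\ell$ takes a nonzero value, so we have:
\begin{enumerate}
\item[$(*)$] For every $M\in\Sp(\Z)$ and every prime $\ell\nmid N$ there is
$z\in\Z^m$ such that $\ell$ does not divide all the $b_i(\Psi(z)M)$.
\end{enumerate}

The next lemma deals with the primes that divide $N$. We write $\Z_\ell$ for
the $\ell$-adic integers.

\begin{lemma}\label{seed}
There are a matrix $M_*$ in the group generated by the $M_g$, $g\in\Sigma$, and
a power $N'$ of $N$ with the following property. If $M\in\Sp(\Z)$ is congruent
to $M_*$ modulo $N'$, then for each prime $\ell\mid N$ the system (\ref{E}) has
a solution $n\in\Z_\ell^k$ with
\begin{equation}\label{local}
\gamma_i\ne0\quad\mbox{and}\quad t_i-2\in\gamma_i\Z_\ell\qquad\mbox{for all }i.
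\end{equation}
\end{lemma}

\begin{proof}
By Zariski density there is $b=M_ga_1$, with $g\in\Sigma^\circ$, such that all
the numbers $\beta_l=\omega(M_ua_l,b)$ are nonzero. Since $b\in U^+$, the
numbers $\alpha_i=\omega(b,a_i)=-c_i(b)$ are negative. Let $s$ be their sum.
Put
$$R_*=M_gT_1M_g^{-1}:\ w\mapsto w+\omega(b,w)b,\qquad M_*=M_u^{-1}R_*.$$
Then $R_*A+R_*^{-1}A=2A$. So for $M=M_*$ the vector $n=0$ solves (\ref{E}),
with $t_i=2$ and $\gamma_i=-s\alpha_i\ne0$. Moreover
$Q_{il}=-P_{il}+\alpha_i\beta_l$ and $\sigma_l=-\rho_l+s\beta_l$. Hence
$$L=(s-\alpha\one^\top)P\diag(\beta),$$
and this matrix has rank $k-1$.

By Cramer's rule, if $M$ is $\ell$-adically close to $M_*$, then (\ref{E}) has
a solution $\ell$-adically close to 0. Since (\ref{local}) is an open condition
on $(M,n)$, a sufficiently high power $N'$ works.
\end{proof}

\subsection{The sieve}

We use the following theorem of Ekedahl and Poonen \cite{ek,poonen}; see also
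\cite{bd}. Suppose that finitely many polynomials in $\Z[z_1,\dots,z_m]$ have a
common zero set of codimension $\ge2$ in $\C^m$. Let $\delta_\ell$ be the
proportion of the points of $(\Z/\ell)^m$ at which they all vanish. Then
$\delta_\ell=O(\ell^{-2})$, and the set of $z\in\N^m$ at which their values
have no common prime divisor $\ell\nmid N$ has density
$\prod_{\ell\nmid N}(1-\delta_\ell)$.

\begin{proof}[Proof of Proposition \ref{key}]
The image of $\Sigma$ modulo $N'$ is a submonoid of a finite group, so it is a
group. Choose a finite set $\mathcal E_0\subset\Sigma$ with the same image, and
put $\mathcal E=\mathcal E_0\cup\{u,y,u_1,\dots,u_m\}$. All choices so far
depend only on $S$. Now let $x\in\Sigma$.

{\bf Step 1.} We choose $M$. Take $e\in\mathcal E_0$ with
$\Psi(0)M_{exy}\equiv M_*$ modulo $N'$, and consider
$$M=\Psi(N'z)M_{exy},\qquad z\in\N^m.$$
All these matrices are congruent to $M_*$ modulo $N'$. By Lemmas \ref{words}
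and \ref{generic}, the polynomials $b_i(M)$ in $z$ have a common zero set of
codimension $\ge2$. By $(*)$ we have $\delta_\ell<1$ for all $\ell\nmid N$. So
the set of $z$ given by the sieve has positive density. The $D_{ij}(M)$ are
nonzero polynomials in $z$, so their zeros have density 0. We can therefore fix
$z$ such that
\begin{itemize}
\item each prime $\ell\nmid N$ divides at most one of $F_1,\dots,F_k$, and
\item $D_{ij}\ne0$ for all $i\ne j$.
\end{itemize}
Note that $M=M_g$, where
$g=u_1T_1^{N'z_1}\cdots u_mT_1^{N'z_m}exy\in\Sigma y$.

{\bf Step 2.} We solve (\ref{E}) in integers. If $\ell\nmid N$, then some $F_i$
is prime to $\ell$, because $k\ge2$. So $\nu\not\equiv0$ modulo $\ell$, and
(\ref{E}) is solvable in $\Z_\ell$. If $\ell\mid N$, it is solvable in
$\Z_\ell$ by Lemma \ref{seed}. Being a linear system, it is solvable in $\Z$.

The integer solutions are the vectors $n=n^1+sn^0$ with $s\in\Z$, where $n^0$
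is a primitive vector proportional to $\nu$. Letting $s$ range over $\Z_\ell$
gives all $\ell$-adic solutions. By Lemma \ref{positive} we may assume that
$n^0$ has positive entries.

{\bf Step 3.} We choose $s$. For $\ell\mid N$, Lemma \ref{seed} shows that
(\ref{local}) holds for all $s$ in some nonempty open subset of $\Z_\ell$.

For $\ell\nmid N$ we require that $\ell$ divide at most one of the $\gamma_i$.
By (\ref{gcd}) this is automatic, except for the finitely many primes that
divide some $D_{ij}$. Modulo such a prime, at least $k-1$ of the $\gamma_i$ are
nonconstant affine functions of $s$. As $\ell>k$, some residue class of $s$
makes these $k-1$ functions nonzero.

By the Chinese remainder theorem, all the requirements hold on an arithmetic
progression. Take $s$ in it so large that $n\in\N^k$. Then $R$ is the matrix of
$uT^ng\in\Sigma^\circ$. Hence the $\gamma_i$ are positive integers, and the
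$t_i$ are integers. For $i\ne j$, every prime factor of
$\gcd(\gamma_i,\gamma_j)$ divides $N$. So (\ref{local}) gives
$$t_i\equiv t_j\pmod{\gcd(\gamma_i,\gamma_j)}.$$

{\bf Step 4.} By these congruences there is an integer $\theta\ge\max t_i$ with
$\theta\equiv t_i$ modulo $\gamma_i$ for all $i$. Put
$j_i=(\theta-t_i)/\gamma_i\in\N$ and
$$f=T^juT^ng\in\Sigma^\circ.$$
Since $T^j$ fixes $A$, equation (\ref{t}) yields
$$M_fA+M_f^{-1}A=T^jRA+R^{-1}A=\sum_i(t_i+j_i\gamma_i)a_i=\theta A.$$
Finally, $f=x_1xy$, where $x_1$ is a product of $2k+2m+2$ factors of the
required kind.
\end{proof}

\end{document}
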